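# Free scaling limits and the necessity of confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a graded-local net $\mathcal F$ on four-dimensional Minkowski space whose scaling limit is the net of finitely many free massless scalar, spinor and Maxwell fields. Assuming nothing about phase space, pointlike fields or dynamics, we prove that $\mathcal F$ has a free subsystem which has the same scaling limit and contains every pointlike field of $\mathcal F$. Consequently an interacting theory which is asymptotically free must have confined charges, in the sense that the Doplicher–Roberts reconstruction does not commute with its scaling limit. The proof derives the field equations, the stability of the potential and the leading renormalization group equations, Yukawa couplings included, from the structure of the net.

## 1 Introduction

In local quantum physics a theory is specified by its net $\mathcal A$ of observables, from which everything else has to be derived [Haag]. The Doplicher–Roberts reconstruction [DR] yields in this way a canonical net $\mathcal F(\mathcal A)$ of charged fields. The scaling algebras of Buchholz and Verch [BV] yield the short distance limit $\mathcal A_0$. The two constructions need not commute. Under standard assumptions one has [DMV]

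$$\mathcal F(\mathcal A)_0=\mathcal F(\mathcal A_0)^{G_c},\tag{1.1}$$

where the compact group $G_c$ describes charges which exist in the limit but cannot be created at finite scales. Buchholz [Buc1] proposed $G_c\neq\{e\}$ as an intrinsic definition of confinement. He also proposed to express asymptotic freedom by requiring that $\mathcal F(\mathcal A_0)$ be generated by free massless fields. Quantum chromodynamics is expected to have both properties.

Conti and Morsella [CM] studied (1.1) for subsystems. They also asked when an inclusion $\mathcal B\subset\mathcal F$ satisfies

$$\mathcal B_0=\mathcal F_0,\tag{1.2}$$

with the aim of replacing a net by a simpler one having the same limit. The results on (1.1) and (1.2) known so far are kinematical. One would like to know what the scaling limit says about the dynamics, and above all whether an interacting theory can be asymptotically free without confining.

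Perturbation theory suggests that it cannot. Coleman and Gross [CG], following Zee [Zee], showed that a renormalizable Lagrangian model with a stable potential is not asymptotically free unless it contains non-abelian gauge fields. Their argument presupposes a Lagrangian and the validity of its expansion. Scalar models with negative coupling [Sym, GK, Rom] or with nonpolynomial action [Kop] have been studied as possible exceptions.

The closest rigorous results need quite different hypotheses. Powers [Pow] and Baumann [Bau] assume canonical relations at sharp times, which an asymptotically free Yukawa model would violate, and Baumann's theorem does not reach four dimensions. Aizenman and Duminil-Copin [AD] treat limits of one-component ferromagnetic lattice models.

Here we answer the question in the general setting. **If the scaling limit of a four-dimensional net $\mathcal F$ is generated by finitely many free fields of helicity $0$, $\frac12$ and $1$, then $\mathcal F$ has a free subsystem $\mathcal B$ which satisfies (1.2) and contains all pointlike fields of $\mathcal F$** (theorem 6.1). If these fields generate $\mathcal F$, then $\mathcal F$ is free. An interacting asymptotically free theory generated by pointlike fields therefore has $G_c\ne\{e\}$ (corollary 6.3).

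The main difficulty is that the hypothesis concerns only limits of bounded operators, and gives neither fields nor a rate of convergence. Bostelmann, D'Antoni and Morsella [BDM] start from pointlike fields obeying a phase space condition and follow them into the limit. We have to go in the opposite direction.

Several ideas used for this have antecedents. The truncation of fields is due to Fredenhagen and Hertel [FH]. Lemma 2.5 is in the spirit of the harmonic analysis of local operators [Buc2, Dyb]. The passage from the limit to finite scales imitates Simon's three-annulus argument [Sim], and the shrinking of commutators to a point goes back to [Pow]. Testing stability on shifted vacua is the idea of [Bay]. Anomalous dimensions have been obtained from field equations in [Hol, RT].

The paper is organized as follows. In section 2 we define scaling limits of unbounded local quantities and show that the vacuum controls them on all states of bounded energy. In section 3 we construct the pointlike fields. Section 4 is devoted to their field equations and to the stability of the vacuum. In section 5 we derive the renormalization group equations and show that all couplings vanish. Section 6 contains the main results.

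## 2 Scaling limit for local forms

We begin by fixing the framework, which is that of [CM, sec. 2].

**Definition 2.1.** A *net* is an isotonous family of von Neumann algebras $\mathcal F(O)$ on a Hilbert space $\mathcal H$, indexed by the double cones of $\mathbb R^4$, such that:

1. it is covariant under a continuous unitary representation $U$ of the covering of the Poincaré group, which satisfies the spectrum condition;
2. the translation invariant vectors are the multiples of a cyclic unit vector $\Omega$;
3. a compact group $G$ acts by a continuous unitary representation which commutes with $U$, fixes $\Omega$ and preserves each $\mathcal F(O)$;
4. normal commutation relations hold for the grading defined by a central element of $G$ whose square is the identity.

We write $\omega$ for the vacuum state, $\alpha=\operatorname{Ad}U$, and $[\cdot,\cdot\}$ for the graded commutator. The Hamiltonian is $H$, its spectral projection for $[0,E]$ is $P_E$, and $O_r$ is the double cone of radius $r$ around the origin.

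The scaling algebra $\underline{\mathfrak F}(O)$ consists of the bounded functions $\lambda\mapsto\underline F_\lambda\in\mathcal F(\lambda O)$ on which $G$ and the rescaled translations $\alpha_{\lambda x}$ act norm continuously. The Lorentz group acts on it too, but no continuity is imposed for this action. A limit point as $\lambda\to0$ of the states $\underline F\mapsto\omega(\underline F_\lambda)$ has a GNS representation $\pi_0$ on a space $\mathcal H_0$. It defines the scaling limit net $\mathcal F_0(O)=\pi_0(\underline{\mathfrak F}(O))''$.

**Definition 2.2.** Let $\mathcal F^{(0)}$ be the net of finitely many free massless scalar, Majorana and Maxwell fields, on which $G$ acts linearly. We say that $\mathcal F$ has the *free scaling limit* $\mathcal F^{(0)}$ if each space $\mathcal H_0$ can be identified with the Fock space of $\mathcal F^{(0)}$, respecting the vacuum, the Poincaré group and $G$, so that

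$$\mathcal F_0(O)\subset\mathcal F^{(0)}(O_1),\qquad\mathcal F^{(0)}(O)\subset\mathcal F_0(O_1)\qquad\text{whenever }\bar O\subset O_1 .$$

Massive free scalar fields are examples [BV2, DM].

Put $\mathcal D=\bigcap_jD(H^j)$ and $R_\lambda=(1+\lambda H)^{-1}$. For a sesquilinear form $A$ on $\mathcal D$ define

$$\|A\|_\lambda=\|R_\lambda^\ell AR_\lambda^\ell\|,\qquad |A|_\lambda=\|e^{-\lambda H}A\Omega\|.$$

The integer $\ell$ is called the *order* and is suppressed. All forms considered have finite norm for some order. For $s\ge1$ one has $s^{-2\ell}\|A\|_\lambda\le\|A\|_{s\lambda}\le\|A\|_\lambda$.

We call $A$ *localized in* $O_r$ if, for each $r'>r$, it commutes with all elements of $\mathcal F(O_{r'})'$ which are norm smooth under translations. A *pointlike field* is a form localized in every $O_r$. We set $A(f)=\int f(x)\alpha_x(A)\,dx$.

**Lemma 2.3.** *Let $A$ be localized in $O_r$ with $\|A\|_1\le1$, and let $\operatorname{supp}f+\bar O_r\subset O$. Then $A(f)$ maps $\mathcal D$ into itself, and its closure $T$ is affiliated with $\mathcal F(O)$. With $T_M=T\,1_{[0,M]}(|T|)$ one has*

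$$\|R_1^{-j}A(f)R_1^{j+2\ell}\|\le C,\qquad\|(T-T_M)R_1^{4\ell}\|\le C/M,$$

*where $C$ depends only on $j$, $\ell$ and $f$.*

*Proof.* Moving $H$ through $A(f)$ differentiates $f$, which gives the first bound. An element of $\mathcal F(O)'$ is the strong limit of its averages over small translations, and these are smooth and commute with $A(f)$. Hence $T$ is affiliated with $\mathcal F(O)$. Finally $\|(T-T_M)\Psi\|\le M^{-1}\|T^*T\Psi\|$. ∎

In particular smeared forms can be multiplied with forms, and they obey graded locality.

Each scaling limit state is a limit along an ultrafilter. We write as if the ultrafilter were carried by a sequence $\lambda_n\downarrow0$, and all limits in $n$ are taken along it. A sequence of forms $A_n$ is *tame* if three conditions hold: $A_n$ is localized in $O_{r\lambda_n}$ for a fixed $r$; $\|A_n\|_{\lambda_n}$ is bounded for some order; and the $G$-spectra of the $A_n$ lie in a fixed finite subset of $\hat G$. We write $A_n=O(\epsilon_n)$ if $A_n/\epsilon_n$ is tame.

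In the ultrapower of $\mathcal H$, let $\hat{\mathcal H}$ be the closure of the classes of bounded sequences $\Psi_n\in P_{E/\lambda_n}\mathcal H$, $E<\infty$. The rescaled translations act continuously on $\hat{\mathcal H}$ and satisfy the spectrum condition. The scaling algebra acts on $\hat{\mathcal H}$ and generates $\mathcal H_0$ from the vacuum. A tame sequence defines a form $\hat A$ on the smooth vectors of $\hat{\mathcal H}$.

**Lemma 2.4.** *The space $\mathcal H_0$ reduces $\hat A$, and the restriction $A^0=\lim A_n$ is localized in $O_r$ with respect to $\mathcal F_0$. The limit commutes with adjoints, with the action of $G$, with rescaled Poincaré transformations and smearing, and with multiplication by smeared tame sequences. Moreover $|A^0|_s=\lim|A_n|_{s\lambda_n}$ and $\|A^0\|_s\le\lim\|A_n\|_{s\lambda_n}$.*

*Proof.* Apply lemma 2.3 at scale $\lambda_n$. Project the operators $T_M$ onto the $G$-spectrum of the sequence and smear them with a second test function $g$. This gives elements of the scaling algebra which converge to $\hat A(f*g)$ on smooth vectors as $M\to\infty$. They commute with the projection onto $\mathcal H_0$, and they are localized arbitrarily near $O_r$ if $f,g$ are close to $\delta$. This proves the first sentence. The other statements hold for $\hat A$ by construction. ∎

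The space $\hat{\mathcal H}$ can be much larger than $\mathcal H_0$. We now show that nevertheless no local information is lost in $\mathcal H_0$. The next two results hold for every net.

**Lemma 2.5.** *Let $B\in\mathcal F(O_r)$ be even, self-adjoint and smooth, with $\|B\|,\|\partial_\mu B\|\le1$. For a unit vector $\Psi\in\mathcal D$ put $u(\mathbf x)=\langle\Psi,\alpha_{\mathbf x}(B)\Psi\rangle-\omega(B)$. Then*

$$\|u\|_{L^6(\mathbb R^3)}\le C_r\langle\Psi,H\Psi\rangle^{1/2},$$

*where $C_r$ depends only on $r$.*

*Proof.* Let $K=H\pm P^j$, so that $0\le K\le2H$, and put $B'=i[K,B]$. Take finitely many points $\mathbf x$ of a translate of $3r\mathbb Z^3$. The corresponding translates of $B$ commute, and $V=\prod\exp(ic_{\mathbf x}B(\mathbf x))$ satisfies

$$0\le V^*KV=K+\sum_{\mathbf x}\int_0^{c_{\mathbf x}}e^{-isB(\mathbf x)}B'(\mathbf x)e^{isB(\mathbf x)}ds\le K+\sum_{\mathbf x}\big(c_{\mathbf x}B'(\mathbf x)+2c_{\mathbf x}^2\big).$$

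The choice $c_{\mathbf x}=-\frac14\langle B'(\mathbf x)\rangle_\Psi$ gives $\sum\langle B'(\mathbf x)\rangle_\Psi^2\le16\langle H\rangle_\Psi$. Integrating over the translates of the lattice and comparing the two signs, we get $\|\nabla u\|_2^2\le Cr^3\langle H\rangle_\Psi$. By the cluster property $u$ vanishes at infinity, so Sobolev's inequality applies. ∎

**Proposition 2.6.** *For each order $\ell$ and each $s\ge1$ there is $C_s$ such that, for all $\lambda>0$ and all $A$ localized in $O_\lambda$,*

$$\|A\|_{s\lambda}\le3s^{-\ell}\|A\|_\lambda+C_s|A|_\lambda .$$

*Proof.* Otherwise there are $\lambda_n$ and $A_n$ with $\|A_n\|_{\lambda_n}=1$, $|A_n|_{\lambda_n}\to0$ and $\|A_n\|_{s\lambda_n}>3s^{-\ell}$. The space $\hat{\mathcal H}$ makes sense for any sequence of scales. We use $\lambda_n$ as unit of length in the $n$-th term.

Energies above $E$ contribute at most $2\big(\frac{1+E}{1+sE}\big)^\ell$ to $\|A_n\|_s$. It therefore suffices to show that $\|P_EA_nP_E\|\to0$ for each $E$. We may assume that $A_n$ is even or odd. With arbitrarily small error we may replace it by $A_n(f)$, and then by the truncation $T_{M,n}$. Since $\|T_{M,n}\Omega\|\le\|A_n(f)\Omega\|\to0$, passing to $T_{M,n}^*T_{M,n}/M^2$ reduces us to even positive contractions $B_n\in\mathcal F(O_2)$ with $\omega(B_n)\to0$. We must show that their compression $\hat B$ to $\hat{\mathcal H}$ vanishes.

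Fix a test function $g\ge0$ of integral one, and let $e$ be the range projection of $\hat B(g)$. A vector $\Xi$ is in the kernel of $e$ if and only if $\hat B^{1/2}U(-x)\Xi=0$ for $x\in\operatorname{supp}g$. By the spectrum condition this then holds for all $x$. Hence $e$ commutes with the translations.

On the other hand $e$ is the strong limit of the operators $\hat B(g)^{1/m}$. These are represented by the contractions $B_n(g)^{1/m}$, which lie in a fixed local algebra and whose vacuum expectations tend to zero with $n$. Smear them once more with $g$, apply lemma 2.5, and let first $n$ and then $m$ tend to infinity. We find that $\mathbf x\mapsto\langle\Psi,\alpha_{\mathbf x}(e)\Psi\rangle$ is in $L^6$ for each $\Psi\in\hat{\mathcal H}$ of bounded energy. This function is constant, so $e=0$ and $\hat B=0$. ∎

## 3 Pointlike fields from the scaling limit

From now on $\mathcal F$ has the free scaling limit $\mathcal F^{(0)}$. For $\Delta\in\frac12\mathbb N$ let $W_\Delta$ be the space of Wick polynomials of dimension $\Delta$ in the free fields and their derivatives, evaluated at the origin. Put $W_{\le k}=\bigoplus_{\Delta\le k}W_\Delta$. These spaces are finite dimensional, $|\cdot|_1$ is a norm on them, and $|w|_s=s^{-\Delta}|w|_1$ for $w\in W_\Delta$. For scalar fields the next lemma is a variant of results in [Bos].

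**Lemma 3.1.** *To each form $A$ of the free theory localized in $O_1$ one can associate $p_\Delta A\in W_\Delta$ such that $p_{\le k}=\sum_{\Delta\le k}p_\Delta$ satisfies*

$$|A-p_{\le k}A|_s\le Cs^{-k-1/2}\|A\|_1,\qquad s\ge1 .$$

*The coordinates of $p_\Delta A$ are fixed finite sums of matrix elements of $A$ between vectors of $\mathcal D$. The map $p_{\le k}$ is $G$-equivariant and maps $\mathcal F^{(0)}(O_{1/2})$ onto $W_{\le k}$.*

*Proof.* Let $u$ be a smooth solution of the free equations. Cut off its Cauchy data outside the base of $O_2$. In the Maxwell case, cut off instead the vector potentials of $\mathbf E$ and $\mathbf B$ given by the Poincaré lemma. This yields an operator $\varphi_u$, linear in the fields and depending linearly and continuously on $u$, such that $D_u=[\varphi_u,\cdot\}$ sends the fields in $O_2$ to $u$.

For the plane wave $u_p$ belonging to an annihilation operator $a(p)$, the difference $a(p)-\varphi_{u_p}$ graded commutes with the fields in $O_2$. Therefore

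$$a(p_1)\cdots a(p_m)A\Omega=(D_{u_{p_1}}\cdots D_{u_{p_m}}A)\Omega .$$

We use the measure $d^3p/|p|$, so that $u_p=O(|p|^h)$ in helicity $h$.

Give weight $1+h+j$ to a homogeneous polynomial solution of helicity $h$ and degree $j$. Derivatives of the fields at the origin are dual to polynomial solutions. So there is a unique $p_\Delta A\in W_\Delta$ for which $\omega(D_{u_1}\cdots D_{u_m}\,\cdot\,)$ takes the same value as on $A$ whenever the total weight is $\Delta$.

Let $A'=A-p_{\le k}A$ and $E\le1$. Taylor expansion of the plane waves shows that the $m$-particle component of $P_EA'\Omega$ has norm at most $CE^{k+1/2}\|A\|_1$ for $m\le k$. Let $m$ be the least integer above $k$. The part with at least $m$ particles has squared norm at most

$$\int_{|p_i|\le E}\|P_1a(p_1)\cdots a(p_m)A'\Omega\|^2\prod\frac{d^3p_i}{|p_i|}\le CE^{2m}\|A\|_1^2 .$$

For $E\ge1$ we have a polynomial bound, and the estimate follows.

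The estimate determines $p_{\le k}A$ uniquely. So $p_{\le k}$ is equivariant and fixes $W_{\le k}$. Surjectivity follows by smearing and truncating Wick polynomials. ∎

Let $\mathcal V_k$ be the space of pointlike fields $\Phi$ of $\mathcal F$ with finite $G$-spectrum such that $\|P_E\Phi P_E\|=O(E^\gamma)$ for some $\gamma<k+\frac12$. For $\ell>\gamma$ this bound is equivalent to $\|\Phi\|_\lambda=O(\lambda^{-\gamma})$.

**Proposition 3.2.** *Let $k<\gamma<k+\frac12$, $\ell>k+1$ and $0<\mu\le\lambda\le1$. The constants below do not depend on $\mu,\lambda$.*

*(i) $\dim\mathcal V_k=\dim W_{\le k}$, and $\|\Phi\|_\mu\le C(\lambda/\mu)^\gamma\|\Phi\|_\lambda$ on $\mathcal V_k$.*

*(ii) A sequence in $\mathcal V_k$ with $\|\Phi_n\|_{\lambda_n}=1$ has a nonzero limit in $W_{\le k}$. The Hermitian parts of $\mathcal V_k$ and $W_{\le k}$ are equivalent representations of $SL(2,\mathbb C)\times G$.*

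*(iii) For each finite $\Sigma\subset\hat G$ there is a linear map $\Pi_k$ with values in $\mathcal V_k$ such that, for $A$ localized in $O_\mu$ with $G$-spectrum in $\Sigma$,*

$$\|\Pi_kA\|_\mu\le C\|A\|_\mu,\qquad\|A-\Pi_kA\|_\lambda\le C(\mu/\lambda)^\gamma\|A\|_\mu .$$

*(iv) On a complement of $\mathcal V_{k-1/2}$ in $\mathcal V_k$ one has $\|\Phi\|_\lambda\le C_\eta(\mu/\lambda)^{k-\eta}\|\Phi\|_\mu$ for each $\eta>0$.*

*Proof.* Enlarge $\Sigma$ so that it contains the spectrum of $W_{\le k}$. Let $X_\lambda$ be the space of forms of order $\ell$ localized in $O_\lambda$ with spectrum in $\Sigma$, and let $d=\dim W_{\le k}$.

*Step 1.* For $A_n\in X_{\lambda_n}$ with $\|A_n\|_{\lambda_n}\le1$ put

$$N(s)=\lim\|A_n\|_{s\lambda_n},\qquad m(s)=\sum_{\Delta\le k}s^{-\Delta}|p_\Delta A^0|_1 .$$

We claim that, with $C$ independent of the sequence,

$$C^{-1}m(s)-Cs^{-k-1/2}\le N(s)\le Cm(s)+Cs^{-k-1/2},\qquad s\ge1.\tag{3.1}$$

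The lower bound follows from $|A^0|_s\le CN(s)$ and lemma 3.1. For the upper bound let $b(s)=m(s)+s^{-k-1/2}$, and choose $s_1$ with $3s_1^{-\ell}\le\frac12s_1^{-k-1/2}$. Proposition 2.6 and lemma 3.1 give

$$N(s_1s)\le\tfrac12s_1^{-k-1/2}N(s)+Cb(s).$$

Since $b(s_1s)\ge s_1^{-k-1/2}b(s)$, the quotient $N/b$ is bounded by induction.

*Step 2.* Fix a large $L$. Call $A\in X_\lambda$ *slow at* $\lambda$ if $\|A\|_{L\lambda}\ge L^{-\gamma}\|A\|_\lambda$. For a normalized slow sequence, (3.1) gives $m(L)\ge N(L)/2C>0$. As $m(L^2)\ge L^{-k}m(L)$, it also gives

$$N(L^2)\ge\big(\tfrac1{2C^2}L^{-k}-CL^{\gamma-2k-1}\big)N(L)>L^{-\gamma}N(L),$$

provided $L$ is large enough. This holds for every sequence of scales tending to zero. Hence there is $\lambda_*$ such that

$$A\in X_\lambda\text{ slow at }\lambda\le\lambda_*\ \Longrightarrow\ A\text{ slow at }L\lambda.\tag{3.2}$$

Next, lift the vectors occurring in the coordinates of $p_{\le k}$ to sequences in $\mathcal D$. We obtain functionals $\sigma_{1,n},\dots,\sigma_{d,n}$ whose values on any bounded sequence $A_n\in X_{\lambda_n}$ converge to the coordinates of $p_{\le k}A^0$. For normalized slow sequences $m(L)$ is bounded below. Taking for $\lambda_*$ a suitable $\lambda_n$, we thus have finite sums of matrix elements $\sigma_1,\dots,\sigma_d$ with

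$$\max_i|\sigma_i(A)|\ge c\|A\|_{\lambda_*}\qquad\text{for all $A$ slow at }\lambda_*.\tag{3.3}$$

*Step 3.* Consider the sequence $\lambda_j=\lambda_*L^{-j}$. By lemma 3.1 and weak density there are $d$ elements of $\underline{\mathfrak F}(O_1)$, with spectrum in $\Sigma$, whose images under $p_{\le k}\circ\pi_0$ form a basis of $W_{\le k}$. On their span $m(s)$ dominates $s^{-k-1/2}$ for large $s$. By (3.1) there are therefore arbitrarily large $j$ for which $X_{\lambda_j}$ has a $d$-dimensional subspace consisting of forms slow at $\lambda_j$.

By (3.2) and (3.3) such a subspace has a basis dual to the $\sigma_i$, whose norms at $\lambda_{j'}$ are at most $C\lambda_{j'}^{-\gamma}$ for all $j'\le j$. Taking weak limit points as $j\to\infty$, we obtain pointlike fields $\Phi_1,\dots,\Phi_d$, dual to the $\sigma_i$, with $\|\Phi_i\|_\lambda=O(\lambda^{-\gamma})$.

Conversely, let a pointlike field have spectrum in $\Sigma$ and growth exponent less than $\gamma$. It is slow at every $\lambda\le\lambda_*$, since otherwise (3.2) would give $\|\Phi\|_{\lambda L^{-j}}\ge L^{j\gamma}\|\Phi\|_\lambda$ for all $j$. By (3.3) such fields span at most $d$ dimensions. Since $\gamma$ and $\Sigma$ are arbitrary, $\dim\mathcal V_k=d$, and all elements of $\mathcal V_k$ are slow at every $\lambda\le\lambda_*$. This proves (i).

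*Step 4.* The limit $\Phi^0$ in (ii) is nonzero by slowness. It is pointlike, and $\|\Phi^0\|_s\le Cs^{-\gamma}$ for $s\le1$. Lemma 3.1 and dilation covariance give $|\Phi^0-p_{\le k}\Phi^0|_1\le Cs^{k+1/2-\gamma}$ for all $s\le1$. Thus $\Phi^0\in W_{\le k}$ by the Reeh–Schlieder theorem.

By the dimension count, the limit is an equivariant isomorphism of the ultraproduct of the spaces $(\mathcal V_k,\|\cdot\|_{\lambda_n})$ onto $W_{\le k}$. The two representations therefore have the same character, and both are completely reducible. This proves (ii).

Put $\Pi_kA=\sum_i\sigma_i(A)\Phi_i$. By (3.3) and (3.2), a nonzero $A-\Pi_kA$ is not slow at any $\lambda_j\ge\mu$. Hence

$$\|A-\Pi_kA\|_\lambda\le C(\mu/\lambda)^\gamma\|A-\Pi_kA\|_\mu .$$

Combine this with (i) for an exponent $\gamma'\in(k,\gamma)$, at $\lambda=s\mu$:

$$s^{-\gamma'}\|\Pi_kA\|_\mu\le C\|A\|_\mu+Cs^{-\gamma}\|\Pi_kA\|_\mu .$$

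A large fixed $s$ gives (iii).

For (iv) use the notion of slowness belonging to $k-\frac12$ and to the exponent $k-\eta$. A nonzero element of the complement fails to be slow at some $\lambda_j$, and then at all later ones. By compactness of the unit sphere this $j$ can be chosen uniformly. ∎

**Corollary 3.3.** *On a subspace of $\mathcal V_k$ meeting $\mathcal V_{k-1/2}$ trivially, $\|\Phi\|_\lambda=\lambda^{-k+o(1)}\|\Phi\|_1$ uniformly. If $\Phi_n\in\mathcal V_k$ is tame and $\|\Phi_n\|_1\le\lambda_n^{k-1/4}$, then $\lim\Phi_n\in W_k$.*

*Proof.* The first statement combines (i) and (iv). For the second, the component of $\Phi_n$ in $\mathcal V_{k-1/2}$ tends to zero by (i). The limit of the other component is $O(s^{-k+\eta})$ in the norm $|\cdot|_s$ as $s\to\infty$, by (iv). ∎

By (i), all orders $\ell>k+1$ give uniformly equivalent norms on $\mathcal V_k$. When using $\Pi_k$ below, we take $\ell$ and $\Sigma$ large enough for the commutators under consideration.

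## 4 Field equations and stability of the vacuum

### 4.1 Elementary fields

By proposition 3.2(ii), the following spaces of Hermitian fields have the same dimension, grading and Lorentz type as in the free theory. We call their elements *elementary*.

- $\mathcal E_0$ consists of the elements of $\mathcal V_1$ with vanishing vacuum expectation. They are scalars.
- $\mathcal E_{1/2}$ consists of the odd elements of $\mathcal V_{3/2}$. They form Majorana spinors.
- $\mathcal E_1$ is the part of $\mathcal V_2$ of type $(1,0)\oplus(0,1)$. Its elements form antisymmetric tensors.

The last case is settled by the conflict between Gauss' law and local charged fields [FPS].

**Proposition 4.1.** *Each tensor $F_{\mu\nu}$ with components in $\mathcal E_1$ satisfies the free Maxwell equations.*

*Proof.* The dual of $F$ is again such a tensor, so it suffices to show that $j_\nu=\partial^\mu F_{\mu\nu}\in\mathcal V_3$ vanishes. Otherwise its normalized scaling limit is a nonzero conserved Hermitian vector in $W_{\le3}$. The time component of such a vector has the form

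$$a_b\dot\phi_b+a_{bc}\phi_b\dot\phi_c+\tfrac i2\psi^TB\psi,\qquad B^T=-B .$$

Since $j_0$ is a spatial divergence, its charge commutes with all local forms. This passes to the limit. The canonical relations then force $a_b$, $a_{bc}$ and $B$ to vanish, a contradiction. ∎

Take bases $\phi_a$ of $\mathcal E_0$ and $\psi_i$ of $\mathcal E_{1/2}$, and define the *sources*

$$J_a=\Box\phi_a\in\mathcal V_3,\qquad\chi_i=(\partial_0\psi+\boldsymbol\alpha\cdot\nabla\psi)_i\in\mathcal V_{5/2}.$$

Here $\boldsymbol\alpha$ are the real Dirac matrices, proportional to the boost generators on $\mathcal E_{1/2}$. For $f\in C_c^\infty(\mathbb R)$ and a local form $A$ put

$$\delta_a(f)A=i\int f(x^0)[\dot\phi_a(x),A]\,d^4x,\qquad\theta_i(f)A=\int f(x^0)[\psi_i(x),A\}\,d^4x .$$

By locality the spatial integrations can be cut off. We regard these graded derivations as distributions in the time $\tau=x^0$. Their $\tau$-derivatives $\dot\delta_a$ and $\dot\theta_i$ are given by the same formulas with $J_a$ and $\chi_i$ in place of $\dot\phi_a$ and $\psi_i$. For canonically normalized free fields, $\delta_a=\partial/\partial\phi_a$ and $\theta_i=\partial/\partial\psi_i$.

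Fix a real even $\rho\in C_c^\infty(\mathbb R)$ with $\int\rho=1$ and $\int\tau^2\rho=0$. For any $f$ let $f_t(\tau)=e^tf(e^t\tau)$. Then for $D=\delta_a$ or $\theta_i$,

$$\partial_tD(f_t)=-\dot D(\tau f_t).\tag{4.1}$$

Define

$$Z^\phi_{ab}(t)=\omega(\delta_a(\rho_t)\phi_b),\qquad Z^\psi_{ij}(t)=\omega(\theta_j(\rho_t)\psi_i).$$

These forms are real and symmetric. By proposition 3.2(ii) they are positive definite for large $t$, and comparable with $(\lambda\|\cdot\|_\lambda)^2$ and $(\lambda^{3/2}\|\cdot\|_\lambda)^2$ respectively, where $\lambda=e^{-t}$.

**Convention.** Given scales $\lambda_n=e^{-t_n}\to0$, we choose in the $n$-th term bases which are orthonormal for $Z(t_n)$. We use $\lambda_n$ as unit of length and drop the index $n$.

Then $\phi$ and $\psi$ are tame and converge to canonically normalized free fields. The sources converge to zero, hence they do so in norm by proposition 3.2(ii).

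In the rest of this section $\epsilon=\epsilon_n\to0$ is a positive sequence with $J=O(\epsilon)$. In statements involving spinors we also assume $\chi=O(\epsilon)$. We denote by $J^0,\chi^0,\dot D^0$ the limits of $J/\epsilon,\chi/\epsilon,\dot D/\epsilon$. The scalars in $W_{\le3}$ and the spinors in $W_{\le5/2}$ contain neither derivatives nor Maxwell fields. Thus $J^0$ and $\chi^0$ are Wick polynomials in $\phi$ and $\psi$ alone.

### 4.2 Commutators and energy bounds

**Lemma 4.2.** *One has $\delta_aJ_b^0=\delta_bJ_a^0$, $\ \theta_i\chi^0_j=-\theta_j\chi^0_i$ and $\theta_iJ_a^0=-i\delta_a\chi_i^0$.*

*Proof.* Let $q,q'$ be two of the densities $\dot\phi_a,\psi_i$, with sources $S,S'$. Let $Q,Q'$ be their spatial integrals smeared with $\rho$. Let $\mathcal W$ be a product of derivations $\delta(\rho)$ and $\theta(\rho)$.

The number $\omega(\mathcal W[Q,q'\})$ is invariant under a simultaneous time translation of all its entries. Differentiate this identity, divide by $\epsilon$ and pass to the limit. Spatial divergences do not contribute. Terms in which a factor of $\mathcal W$ is differentiated vanish, since $[Q,q'\}$ is a number in the free theory. There $\omega\circ\mathcal W$ is translation invariant, so what remains is

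$$\omega\big(\mathcal W([S^0,Q'\}+[Q,S'^0\})\big)=0 .$$

As $\mathcal W$ is arbitrary, the polynomial in brackets vanishes. The three choices of $q,q'$ give the three identities. ∎

**Lemma 4.3.** *(i) Let $D=\delta_a$ and $k=\frac32$, or $D=\theta_j$ and $k=1$. Then*

$$D(f)\chi_i=\epsilon\Big(\int f\Big)\Phi+\epsilon^2B(f),$$

*where $\Phi\in\mathcal V_k$ is tame and independent of $f$, and $B(f)$ is tame.*

*Let $\mathcal L$ be a finite sum of matrix elements of the free theory which vanishes on $W_{\le k}$, and suppose that $l(\sigma)=\mathcal L(\dot D^0(\sigma)\chi^0_i)$ is continuous. Then*

$$\mathcal L(\lim B(f))=\int d\tau\,f(\tau)\int_0^\tau l(\sigma)\,d\sigma .$$

*(ii) For $f\in C_c^\infty(\mathbb R^4)$ one has $[\phi_a(f),\phi_b]-\omega([\phi_a(f),\phi_b])=O(\epsilon)$.*

*All bounds are uniform on bounded sets of test functions.*

*Proof.* Let $\mu=e^{-s}$. The forms $D(f_s)\chi_i$ and $\dot D(\tau f_s)\chi_i$ are localized in a double cone of size $O(\mu)$. By proposition 3.2(i) and lemma 2.3, their norms at scale $\mu$ are at most $C\epsilon\mu^{-k-1/8}$ and $C\epsilon^2\mu^{-k-1/8}$ respectively. For instance, in $\dot\delta(\tau f_s)\chi$ the volume contributes $\mu^4$, and the sources contribute $\epsilon\mu^{-3-1/16}$ and $\epsilon\mu^{-5/2-1/16}$.

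By proposition 3.2(iii), applying $1-\Pi_k$ and passing to scale $1$ gains a factor $\mu^{k+3/8}$. Thus (4.1) can be integrated:

$$(1-\Pi_k)D(f)\chi_i=\int_0^\infty(1-\Pi_k)\dot D(\tau f_s)\chi_i\,ds,\tag{4.2}$$

and the integrand has norm at most $C\epsilon^2e^{-s/4}$.

Put $\epsilon\Phi=\Pi_kD(\rho)\chi_i$. The function $f-(\int f)\rho$ is the derivative of a test function. So $\Pi_kD(f)\chi_i$ differs from $\epsilon(\int f)\Phi$ by an element of $\mathcal V_k$ which is $O(\epsilon^2)$. This gives the decomposition.

Tame sequences in $\mathcal V_k$ have limits annihilated by $\mathcal L$. The integrand in (4.2), divided by $\epsilon^2$, is dominated and equicontinuous in $s$. Therefore

$$\mathcal L(\lim B(f))=\int_0^\infty ds\int\sigma f_s(\sigma)l(\sigma)\,d\sigma,$$

which equals the stated expression.

For (ii) write

$$\phi_a(f)=\int\rho(x^0)(u\dot\phi_a-\dot u\phi_a)\,d^4x+J_a(h).$$

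Here $u$ is the smooth solution of the wave equation generated by $f$, with the appropriate sign, and $h$ is a test function. The last term is $O(\epsilon)$. Replacing $\rho$ by $\rho_s$ in the first term, its $s$-derivative is $-J_a(\tau\rho_su)$. The argument leading to (4.2) now applies to its commutator with $\phi_b$, with $k=0$ and one power of $\epsilon$ less. ∎

**Lemma 4.4.** *For real $f$, $\|\phi_a(f)R_1\|$ is bounded uniformly in $n$. The operator $q=\phi_a(f)$ is essentially self-adjoint. Finite products of unitaries $e^{isq}$ applied to $\Omega$ have uniformly bounded energy moments and converge to the corresponding coherent vectors of the free theory. The same holds for real linear combinations of the $\phi_a$.*

*Proof.* Let $E=1/\mu\ge1$, and let $g_\mu$ be an approximate identity of width $\mu$. By proposition 3.2(i), $\|\phi_a\|_\mu\le CE^{9/8}$. Replacing $f$ by $f*g_\mu*g_\mu$ therefore changes $P_E\phi_a(f)P_E$ by at most $CE^{1/8}$.

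Truncate $T=E^{-9/8}\phi_a(g_\mu)$ at height $M$. This changes expectations in $P_E\mathcal H$ by at most $C/M$. Apply lemma 2.5 at scale $\mu$ to $(\operatorname{Re}T_M)(g_\mu)$. Since $\omega(T)=0$, Hölder's inequality gives

$$\|P_E\phi_a(f)P_E\|\le CE^{9/8}(M^{-1}+M\mu^{1/2})+CE^{1/8}.$$

With $M=E^{1/4}$ this is $O(E^{7/8})$.

The same bound for $\dot f$ shows that the block of $\phi_a(f)$ mapping $P_E\mathcal H$ to energies in $[2^jE,2^{j+1}E]$, $j\ge1$, has norm $O((2^jE)^{-1/8})$. So $\|\phi_a(f)P_E\|\le CE^{7/8}$, and a dyadic sum bounds $\phi_a(f)R_1$.

We now use the commutator theorem [Fro]. If a symmetric operator $q$ on $\mathcal D$ and its iterated commutators with $H$ are $H$-bounded, then $q$ is essentially self-adjoint and $\|R_1^{-j}e^{isq}R_1^j\|\le e^{C_j|s|}$, where $C_j$ depends only on those bounds.

It follows that, for $\Psi_n$ with bounded energy moments, the class of $e^{isq}\Psi_n$ is a smooth vector of $\hat{\mathcal H}$ solving $\Psi'=i\hat q\Psi$. Solutions are unique because $\hat q$ is symmetric. For initial vectors in $\mathcal H_0$ the solution is given by the Weyl operator. ∎

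### 4.3 Stability

Write $J^0(\xi)$ for the value of the polynomial $J^0$ at $\phi=\xi$, $\psi=0$. The next result says that the potential defined by the leading interaction is non-negative. No energy density is needed for its proof.

**Proposition 4.5.** *For every real vector $\xi$ one has $\int_0^1\xi\cdot J^0(s\xi)\,ds\le0$.*

*Proof.* Let $\varphi=\xi\cdot\phi$. Choose a real $\vartheta\in C_c^\infty(\mathbb R^3)$ whose translates $\vartheta_z$, $z\in\mathbb Z^3$, sum to one. Put $q_z=\dot\varphi(\rho\vartheta_z)$ and $\dot q_z=i[H,q_z]$. By lemma 4.3(ii),

$$\dot q_z=\epsilon S_z+\varphi(\rho\,\nabla^2\vartheta_z),\qquad i[q_w,\dot q_z]=c_{wz}+\epsilon K_{wz}.$$

Here $S_z=\epsilon^{-1}(\xi\cdot J)(\rho\vartheta_z)$ and $K_{wz}$ are tame, and $c_{wz}$ is the vacuum expectation of the commutator. Time invariance of $\omega$ gives $c_{wz}=c_{zw}$. Since $\sum_z\nabla^2\vartheta_z=0$, we have $\sum_zc_{wz}=O(\epsilon)$.

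Choose $m$ so that sites at distance at least $m$ carry spacelike separated operators. Order $\mathbb Z^3$ by residue classes modulo $m$, and arbitrarily within each class. For a cube $\Lambda$ and an integer $\nu$, let $\Gamma$ be the product of the unitaries $e^{-iq_z/\nu}$, $z\in\Lambda$, acting in this order. Put $\Psi_j=\Gamma^j\Omega$.

While the factor at $z$ acts, the energy changes at the rate $-\langle\dot q_z\rangle$. While the factor at $w$ acts, $\langle\dot q_z\rangle$ changes at the rate $\langle i[q_w,\dot q_z]\rangle$. Integrating twice and using the symmetry of $c$, we obtain

$$\langle H\rangle_{\Psi_{j+1}}-\langle H\rangle_{\Psi_j}=-\frac1\nu\sum_z\langle\dot q_z\rangle_{\Psi_j}-\frac1{2\nu^2}\sum_{w,z}c_{wz}-\frac\epsilon{\nu^2}\sum_{w\preceq z}\langle K_{wz}\rangle'.\tag{4.3}$$

The prime denotes an average, of total weight at most one, of expectations in intermediate states.

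A unitary affects one of these expectations only if a chain of overlapping factors joins it to the observable. Such a chain meets each residue class at most once in each copy of $\Gamma$. Hence only the unitaries within a distance depending on $\nu$ matter. The terms of (4.3) are thus periodic in $z$ away from the boundary of $\Lambda$, and bounded near it. The terms containing $\nabla^2\vartheta_z$ cancel away from the boundary.

Sum (4.3) over $0\le j<\nu$ and use $H\ge0$. Divide by $\epsilon|\Lambda|$ and let $\Lambda$ grow, keeping $n$ and $\nu$ fixed. This gives

$$\frac1\nu\sum_{j<\nu}\overline{\langle S_z\rangle_{\Psi_j}}\le\frac C\nu\Big(1+\sup|\langle K_{wz}\rangle'|\Big),$$

where the bar is the mean over a period and $C$ is independent of $n$ and $\nu$.

Only finitely many unitaries occur in this inequality. By lemma 4.4 we may therefore pass to the limit in $n$. In the free theory each application of $\Gamma$ shifts $\phi$ by the constant $\xi/\nu$ away from the boundary. So the left hand side becomes $\nu^{-1}\sum_{j<\nu}\xi\cdot J^0(j\xi/\nu)$.

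The intermediate states are coherent, and their classical fields are locally bounded in $C^\infty$ uniformly in $\nu$. On the local forms $\lim K_{wz}$ they therefore agree with coherent states having uniformly bounded energy moments. The supremum is thus bounded independently of $\nu$, and $\nu\to\infty$ gives the result. ∎

## 5 Running couplings

### 5.1 The renormalization group equations

Suppose that some $J_a$ is not in $\mathcal V_2$ or some $\chi_i$ is not in $\mathcal V_{3/2}$. We call this the *marginal case*. Given any sequence of scales, let $\epsilon$ be the sum of the norms of all sources, in the convention of section 4.

By corollary 3.3, the orthonormal bases are related to fixed ones by matrices which, together with their inverses, have size $\lambda_n^{o(1)}$. The same corollary and the grading give $\epsilon\ge\lambda_n^{o(1)}$, and then $J^0\in W_3$ and $\chi^0\in W_{5/2}$. By lemma 4.2 and Lorentz covariance,

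$$J_a^0=-\tfrac16g_{abcd}\phi_b\phi_c\phi_d-\tfrac i2\psi^TY_a\psi,\qquad\chi^0=\phi_aY_a\psi.\tag{5.1}$$

Repeated indices are summed and products are Wick ordered. The tensor $g$ is real and symmetric. The matrices $Y_a$ are real and antisymmetric, and they anticommute with $\boldsymbol\alpha$. By proposition 3.2(ii), $g$ and $Y$ do not both vanish. By proposition 4.5,

$$g(\xi,\xi,\xi,\xi)\ge0\qquad\text{for all }\xi.\tag{5.2}$$

With $\delta_\xi=\xi_a\delta_a$, define the running couplings

$$\mathsf g(t;\xi)=-\omega\big(\delta_\xi(\rho_t)^3\,\xi\cdot J\big),\qquad\mathsf Y_a(t)_{ij}=\omega\big(\delta_a(\rho_t)\theta_j(\rho_t)\chi_i\big).$$

They are real and smooth in $t$. At $t=t_n$ we have $\mathsf g/\epsilon\to g(\xi,\xi,\xi,\xi)$ and $\mathsf Y/\epsilon\to Y$. In the following, a prime denotes the derivative at $t=t_n$, taken with the bases held fixed.

**Proposition 5.1.** *There is a numerical constant $c_0>0$ such that*

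$$\epsilon^{-2}(Z^\phi_{ab})'\to z^\phi_{ab}:=\frac{\operatorname{tr}Y_a^TY_b+c_0g_{acde}g_{bcde}}{32\pi^2},\qquad\epsilon^{-2}(Z^\psi)'\to z^\psi:=\frac{Y_bY_b^T}{16\pi^2},$$

$$\epsilon^{-2}\mathsf g'(\xi)\to\frac3{16\pi^2}\sum_{c,d}(g_{abcd}\xi_a\xi_b)^2,$$

$$\epsilon^{-3}\mathsf Y_a'\to z^\phi_{ab}Y_b+z^\psi Y_a+Y_az^\psi+\frac{V_a}{8\pi^2},\qquad V_a:=Y_bY_aY_b^T .$$

*Proof.* We write each derivative as an exact expression containing the appropriate number of sources. Its limit is then evaluated by Wick's theorem. The two-point function of $\psi$ has kernel $P_+(\mathbf p)$, where $P_\pm=\frac12(1\pm\boldsymbol\alpha\cdot\mathbf p/|\mathbf p|)$, and $Y_aP_+=P_-Y_a$. Negative powers of $\tau$ are understood as finite parts.

Let $\bar J_a(\tau)$ and $\bar\chi_j(\tau)$ be the spatial integrals of $J^0_a$ and $\chi^0_j$. Put

$$w(\tau)=\int\frac{d^3p}{(2\pi)^32|\mathbf p|}e^{-2i|\mathbf p|\tau}=-\frac1{16\pi^2(\tau-i0)^2}.$$

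*Normalization of the fields.* The fermionic part of $\omega(\bar J_a(\tau)J_b^0)$ is

$$\frac14\operatorname{tr}(Y_a^TY_b)\int\frac{d^3p}{(2\pi)^3}e^{-2i|\mathbf p|\tau}.$$

By scaling and positivity, its scalar part is a positive multiple of $g_{acde}g_{bcde}$ times the same integral. Also $\omega(\bar\chi_j(\tau)\chi_i^0)=\frac12(Y_bY_b^T)_{ij}w(\tau)$. Therefore

$$\epsilon^{-2}\partial_\tau^3\,\omega(\delta_a(\tau)\phi_b)\to i\omega([\bar J_a(\tau),J_b^0])=-2z^\phi_{ab}\tau^{-3},$$

$$\epsilon^{-2}\partial_\tau^2\,\omega(\theta_j(\tau)\psi_i)\to-\omega(\{\bar\chi_j(\tau),\chi_i^0\})=z^\psi_{ij}\tau^{-2}.$$

By our choice of $\rho$, the function $\tau\rho$ is the second derivative of a test function. So (4.1) and integration by parts give the first two limits.

*Quartic coupling.* By (4.1), $\mathsf g'$ is a sum of three terms, each containing two sources. In the limit the remaining two derivations act as partial derivatives. A nonzero vacuum expectation arises only if one of them acts on each source. Distributing them gives three equal contributions, so that

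$$\epsilon^{-2}\mathsf g'\to3\int x^0\rho(x^0)\,i\omega([S(x),S(0)])\,d^4x,\qquad S=-\tfrac12g_{abcd}\xi_a\xi_b\phi_c\phi_d .$$

The spatial integral of $i\omega([S(x),S(0)])$ equals $(16\pi^2x^0)^{-1}\sum_{c,d}(g_{abcd}\xi_a\xi_b)^2$. This gives the third limit.

*Yukawa coupling.* Let $y(\tau_1,\tau_2)=\omega(\delta_a(\tau_1)\theta_j(\tau_2)\chi_i)$. Then

$$(\mathsf Y_a')_{ij}=-\iint\rho(\tau_1)\rho(\tau_2)(\tau_1\partial_1+\tau_2\partial_2)y\,d\tau_1d\tau_2.\tag{5.3}$$

By the Leibniz rule and translation invariance,

$$\partial_1y=\omega(\dot\delta_a(\tau_1)\theta_j(\tau_2)\chi_i),\qquad\partial_2y=u_{ij}(\tau_1,\tau_2)+u_{ji}(\tau_1-\tau_2,-\tau_2),$$

where $u_{ij}=\omega(\dot\theta_j(\tau_2)\delta_a(\tau_1)\chi_i)$.

Apply lemma 4.3(i) to the inner derivation in each of these three terms. By its uniformity, the lemma applies to general test functions of two variables. Up to multiples of the identity, which drop out, the pointlike parts $\Phi$ are $((Y_b)_{ij}+o(1))\phi_b$ and $((Y_a+o(1))\psi)_i$. Their contribution to (5.3) is

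$$\epsilon\big((Z^\phi_{ab})'Y_b+(Z^\psi)'Y_a+Y_a(Z^\psi)'\big)_{ij}+o(\epsilon^3).$$

The remainders contain three sources. The functionals $\omega\circ\dot\delta^0$ and $\omega\circ\dot\theta^0$ vanish on $W_{\le3/2}$, so they can serve as $\mathcal L$ in the lemma. The cubic part of $J^0$ has no complete contraction with two factors $\chi^0$. Using $P_-Y_aP_+=Y_aP_+$ and $P_+Y_aP_+=0$, we find

$$\omega(\bar J_a(\tau_1)\bar\chi_j(\tau_2)\chi^0_i)=-\tfrac i2(V_a)_{ij}w(\tau_1),\qquad\omega(\bar\chi_j(\tau_2)\bar J_a(\tau_1)\chi^0_i)=0 .$$

The other orderings follow by translation and complex conjugation. Let $v=(V_a)_{ij}/16\pi^2$, which is antisymmetric in $i,j$. Then

$$\omega(\dot\delta^0_a(\tau_1)\dot\theta^0_j(\sigma)\chi^0_i)=v\big((\tau_1-\sigma)^{-2}-\tau_1^{-2}\big),$$

$$\omega(\dot\theta_j^0(\tau_2)\dot\delta^0_a(\sigma)\chi_i^0)=v(\sigma-\tau_2)^{-2}.$$

After smearing in $\tau_1$ and $\tau_2$ respectively, both are smooth in $\sigma$. We integrate over $\sigma$ as lemma 4.3 prescribes. The remainders contribute to $\epsilon^{-3}\partial_1y$ and $\epsilon^{-3}\partial_2y$ the limits

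$$v\Big(\frac1{\tau_1-\tau_2}-\frac1{\tau_1}-\frac{\tau_2}{\tau_1^2}\Big)\qquad\text{and}\qquad v\Big(\frac1{\tau_1}-\frac2{\tau_2}-\frac1{\tau_1-\tau_2}\Big).$$

Multiplying by $\tau_1$ and $\tau_2$ and adding gives the constant $-2v$. By (5.3) this is the last term of the statement. ∎

After normalization of the fields, these equations reproduce the familiar one-loop coefficients at leading order.

### 5.2 Vanishing of the couplings

The following inequality is due to Coleman and Gross [CG].

**Lemma 5.2.** *Real antisymmetric matrices $Y_a$ anticommuting with $\boldsymbol\alpha$ satisfy*

$$2\operatorname{tr}(Y_a^TV_a)+\tfrac14\sum_{a,b}(\operatorname{tr}Y_a^TY_b)^2\ge0 .$$

*Proof.* Using the complex structure $\alpha^1\alpha^2\alpha^3$, write the spinor space as $\mathbb C^2\otimes\mathbb C^N$, with $\boldsymbol\alpha$ given by the Pauli matrices. Then $Y_a$ is complex conjugation followed by $i\sigma^2\otimes y_a$, with $y_a$ complex symmetric. The expression becomes

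$$8\beta+4\sum_{a,b}(\operatorname{Re}\operatorname{tr}y_a\bar y_b)^2,\qquad\beta=\operatorname{tr}(y_a\bar y_by_a\bar y_b).$$

Put $T_{ijkl}=(y_a)_{ij}(y_a)_{kl}$. Then

$$\|T\|^2=\sum_{a,b}(\operatorname{tr}y_a\bar y_b)^2\le\sum_{a,b}(\operatorname{Re}\operatorname{tr}y_a\bar y_b)^2 .$$

The tensor $T_{ijkl}+T_{ikjl}+T_{iljk}$ has squared norm $3\|T\|^2+6\beta$. Hence $2\beta+\|T\|^2\ge0$, and the claim follows. ∎

**Proposition 5.3.** *All $J_a$ belong to $\mathcal E_0$, and all $\chi_i$ belong to $\mathcal E_{1/2}$.*

*Proof.* Assume first the marginal case. Let $\mathsf v(t)$ be the maximum of $\mathsf g(t;\xi)$ on the unit sphere of $Z^\phi(t)$, with $\mathsf v=0$ if there are no scalars. Let $|\mathsf Y|(t)$ be the Hilbert–Schmidt norm of $\mathsf Y(t)$ with respect to $Z^\phi(t)$ and $Z^\psi(t)$. Put $\mathsf m=\max(\mathsf v,|\mathsf Y|)$.

By (5.1) and (5.2), $\mathsf m/\epsilon$ has a strictly positive finite limit along every sequence of scales. So $\mathsf m$ is continuous, positive for large $t$, and tends to zero. Choose $t_n$ at which $\mathsf m$ attains its maximum over $[n,\infty)$. Along the ultrafilter one of two cases occurs.

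Suppose $\mathsf m(t_n)=\mathsf v(t_n)$. Let $\xi_n$ be a maximizing unit vector, with limit $\xi$. The function $\mathsf g(t;\xi_n)/Z^\phi(t)(\xi_n,\xi_n)^2$ is at most $\mathsf m(t)$, with equality at $t_n$. Its derivative at $t_n$ is therefore not positive. But by proposition 5.1 this derivative, divided by $\epsilon^2$, has a limit at least

$$\frac3{16\pi^2}g(\xi,\xi,\xi,\xi)^2>0 .$$

Suppose instead $\mathsf m(t_n)=|\mathsf Y|(t_n)$. Then $Y\ne0$ and $(|\mathsf Y|^2)'\le0$. We differentiate the metrics as well as $\mathsf Y$ and use proposition 5.1:

$$\begin{aligned}\epsilon^{-4}(|\mathsf Y|^2)'&\to z^\phi_{ab}\operatorname{tr}(Y_a^TY_b)+2\operatorname{tr}(z^\psi Y_aY_a^T)+\frac{\operatorname{tr}(Y_a^TV_a)}{4\pi^2}\\&\ge\frac1{8\pi^2}\Big(\tfrac14\sum_{a,b}(\operatorname{tr}Y_a^TY_b)^2+2\operatorname{tr}(Y_a^TV_a)+\operatorname{tr}\big((Y_aY_a^T)^2\big)\Big).\end{aligned}$$

The term of $z^\phi$ containing $g$ has been dropped, being a positive semidefinite matrix. By lemma 5.2 the last line is strictly positive.

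Both cases are contradictory. Hence $J_a\in\mathcal V_2$ and $\chi_i\in\mathcal V_{3/2}$.

Now suppose that some $J_a$ is not in $\mathcal V_1$. Take for $\epsilon$ the sum of the norms of the $J_a$ alone. By corollary 3.3, $\epsilon\ge\lambda_n^{1+o(1)}$ and $J^0\in W_2$, and $J^0\neq0$ by proposition 3.2(ii). By lemma 4.2, $J^0$ is the gradient of a cubic form. By proposition 4.5 this form is nowhere positive. Being odd, it vanishes, a contradiction.

So $J_a\in\mathcal V_1$. The sources are Hermitian, $\omega(J_a)=0$, and the $\chi_i$ are odd, which proves the statement. ∎

## 6 Free scaling limits and Doplicher–Roberts reconstruction

We say that a net is *generated by its pointlike fields* if each $\mathcal F(O)$ is generated by the closures of the operators $\Phi(f)$, with $\Phi$ pointlike and $\operatorname{supp}f\subset O$.

**Theorem 6.1.** *Let $\mathcal F$ be a net on four-dimensional Minkowski space with free scaling limit $\mathcal F^{(0)}$. Then $\mathcal F$ has a covariant, $G$-invariant subsystem $\mathcal B$ with the following properties.*

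*(i) $\mathcal B$ is the net of free scalar, Majorana and Maxwell fields, as many of each kind as in $\mathcal F^{(0)}$. The scalar and Majorana fields may be massive.*

*(ii) For every scaling limit state, $\mathcal B_0$ and $\mathcal F_0$ have the same outer regularization.*

*(iii) Every pointlike field of $\mathcal F$ is affiliated with $\mathcal B$.*

*In particular, if $\mathcal F$ is generated by its pointlike fields, then $\mathcal F=\mathcal B$ is a free field net.*

*Proof.* By propositions 4.1 and 5.3 the elementary fields solve linear hyperbolic systems with constant coefficients. So a smeared elementary field $\varphi(f)$ can be written, for every $s$, as a pairing of its Cauchy data with a fixed smooth solution $u$ of the adjoint system, averaged in time with $\rho_s$.

Let $\varphi'$ be another elementary field, and let $\Delta,\Delta'\in\{1,\frac32,2\}$ be the two dimensions. The commutator $[\varphi(f),\varphi'\}$ only involves $u$ within distance $O(\mu)$ of the origin, where $\mu=e^{-s}$. If $\varphi$ is a Maxwell field we may subtract $u(0)$ from $u$, since $\mathbf E$ and $\mathbf B$ are divergence free. This gains a factor $\mu$. In all three cases proposition 3.2(i) gives

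$$\|[\varphi(f),\varphi'\}\|_\mu\le C\mu^{\Delta-\Delta'-1/8}.$$

We may assume $\Delta\ge\Delta'$. Proposition 3.2(iii) with $k=0$ then shows, as $\mu\to0$, that the commutator is a multiple of the identity.

The elementary fields are therefore generalized free fields. By the field equations, their two-point functions are supported on finitely many mass shells. They are thus free fields of the stated types. Let $\mathcal B$ be the subsystem which they generate according to lemma 2.3. Its restriction to the cyclic subspace of the vacuum is the Fock net, and this restriction is faithful on local algebras by the Reeh–Schlieder theorem. This proves (i).

By proposition 3.2(ii), the normalized elementary fields converge to a basis of the fields generating $\mathcal F^{(0)}$. The proof of lemma 2.4 shows that the smeared limits are affiliated with $\mathcal B_0$. This proves (ii).

It follows that the $d$ elements chosen in step 3 of the proof of proposition 3.2 can be taken in the scaling algebra of $\mathcal B$. The resulting basis of $\mathcal V_k$ consists of weak limits of operators in $\mathcal B(O_\lambda)$ with $\lambda\to0$. So $\mathcal V_k$ is affiliated with $\mathcal B$ for every $k$. An arbitrary pointlike field is a weak limit of fields with finite $G$-spectrum and the same order, and these belong to some $\mathcal V_k$. This proves (iii), and the last assertion follows. ∎

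**Remark 6.2.** Some hypothesis is needed to conclude that $\mathcal F=\mathcal B$. Tensoring a free field with a net whose scaling limit is trivial, such as the model of Lutz [L], can leave the limit unchanged [DM].

We can now return to (1.1). Let $\mathcal A$ be an observable net in the setting of [DMV], so that $\mathcal F(\mathcal A)$, $\mathcal F(\mathcal A_0)$ and $G_c$ are defined. Assume that $\mathcal F(\mathcal A)$ has a unique scaling limit as a covariant net with gauge symmetry. Following [Buc1], we call $\mathcal A$ *asymptotically free* if $\mathcal F(\mathcal A_0)$ is a free massless net as in definition 2.2, with its gauge group acting linearly on the fields.

**Corollary 6.3.** *Let $\mathcal A$ be asymptotically free, and let $\mathcal F(\mathcal A)$ be generated by its pointlike fields. Then either $\mathcal A$ is the fixpoint net of a free field net, or $G_c\ne\{e\}$. In the second case $\mathcal F(\mathcal A_0)$ has one-particle states orthogonal to all states of $\mathcal F(\mathcal A)_0$, that is, confined ultraparticles.*

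*Proof.* If $G_c$ is trivial, then by (1.1) $\mathcal F(\mathcal A)$ has a free scaling limit, and theorem 6.1 applies. Otherwise $G_c$ acts nontrivially on the one-particle space, while it fixes the Hilbert space of $\mathcal F(\mathcal A)_0$ pointwise. ∎

## 7 Final comments

Theorem 6.1 does not depend on how a model is constructed. Neither a negative quartic coupling nor a nonpolynomial action can produce an interacting net, generated by pointlike fields, whose scaling limit is free in the sense of definition 2.2. The theorem says nothing about interacting ultraviolet fixed points.

The dimension of spacetime enters through Sobolev's inequality in lemma 2.5 and through the list of possible sources. In three dimensions the cubic term in the field equation is relevant and compatible with stability, so no analogous theorem is to be expected.

The perturbative result of [CG] is more specific than corollary 6.3 in one respect, since it requires a non-abelian gauge group. We have proved that $G_c$ is nontrivial, but not that it is non-abelian, nor that the confined ultraparticles include gluons. For this one would have to treat nets whose scaling limit is the $G_c$-invariant part of a free net. The arguments of sections 2 and 3 carry over to that case. What is missing is a gauge invariant substitute for the derivations $\delta$ and $\theta$.
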